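\documentclass[letterpaper,12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,slashed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{semiinf}{Semi-infinite-dimensionality Theorem}
\newtheorem*{gluing}{Gluing Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dirac}{\slashed{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\SW}{\mathrm{SW}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the gluing theorem for\\ low-regularity Seiberg--Witten moduli spaces}
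\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suwara showed that the $L^2_1$ Seiberg--Witten moduli spaces of $4$-manifolds bounded by rational homology spheres are semi-infinite-dimensional Hilbert manifolds, and that they glue by fiber products. We give short proofs of both theorems.

The gluing map and its inverse are explicit, and one Neumann series shows that both are smooth. Transversality follows from Hardy's inequality, which takes the place of Wolff's unique continuation theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Atiyah \cite{Ati} proposed viewing Floer homology as an intersection theory of cycles of semi-infinite dimension. Lipyanskiy \cite{Lip} turned this into a definition, which Suwara developed further in \cite{SuwT}. In Seiberg--Witten theory, the cycle of a $4$-manifold is the space of all solutions on it, mapped to the configuration space of the boundary. Composition of cobordisms should then correspond to a fiber product.

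The theory uses $L^2_1$ configurations, and this regularity is critical in dimension four. Gauge transformations are generated by $L^2_2$ functions, which can be unbounded, and the linearized equations have unbounded coefficients. Suwara \cite{Suw} proved the required theorems despite these obstacles. Here we reach the same theorems by a shorter and more elementary route.

\paragraph{Results.}
Let $X$ be a compact connected oriented Riemannian $4$-manifold with a spin$^c$ structure and $b_1(\partial X)=0$. A gauge splitting $s$ determines a moduli space $\cM_s(X)$ of $L^2_1$ solutions, which carries an action of $S^1$. A gauge twisting $\tau$ determines an equivariant restriction map $R_\tau\colon\cM_s(X)\to\cC_{cC}(\partial X)$ to the Coulomb slice of the boundary. That slice has a spectral decomposition $H^+\oplus H^-$ with projections $\Pi^\pm$. All definitions are recalled in Section~\ref{sec:moduli}.

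\begin{semiinf}
If $\partial X\neq\varnothing$, then $\cM_s(X)$ is a Hilbert manifold. At each of its points, $\Pi^-DR_\tau$ is Fredholm and $\Pi^+DR_\tau$ is compact. If $b_0(\partial X)>1$, then the restriction $R_{\tau,Y_0}$ to any one component $Y_0\subset\partial X$ has a differential with dense image.
\end{semiinf}

For the main theorem, cut $X=X_1\cup_YX_2$ along a connected rational homology sphere $Y$, and choose splittings and twistings $(s_i,\tau_i)$ on the pieces. We allow $X$ to be closed. In that case we assume, as in \cite{Suw}, that the linearized equations on $X$ are surjective at every solution.

\begin{gluing}
Suppose that the associated integral splittings $s_\Z$ and $(s_{1,\Z},s_{2,\Z})$ are compatible (Definition~\ref{def:compatible}). Then the fiber product over $\cC_{cC}(Y)$ is a Hilbert submanifold of $\cM_{s_1}(X_1)\times\cM_{s_2}(X_2)$, and there is an $S^1$-equivariant diffeomorphism
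\[
F\colon\cM_s(X)\longrightarrow\cM_{s_1}(X_1)\times_Y\cM_{s_2}(X_2).
\]
Moreover, $(R_{\tau_1}\times_YR_{\tau_2})\circ F=e^{\theta}R_\tau$ for a smooth $S^1$-invariant map $\theta\colon\cM_s(X)\to H^0(\partial X;i\R)$. In particular, $R_\tau$ is $S^1$-equivariantly homotopic to $(R_{\tau_1}\times_YR_{\tau_2})\circ F$.
\end{gluing}

Here $e^\theta$ rotates the spinor by a constant on each boundary component. The metric need not be a product near $Y$ or $\partial X$.

The proofs in \cite{Suw} rest on three results: a regularity theorem for compact perturbations of Dirac operators, Wolff's unique continuation theorem for $L^n$ potentials \cite{Wol}, and smoothness of interior restriction maps, which is deduced from transversality. Bijectivity of $F$, continuity of $F^{-1}$ and invertibility of $DF$ then need separate arguments. We replace all of this by two observations.

The first concerns gluing. On $1$-forms, cutting and fixing the gauge is a linear isomorphism $a\mapsto a-df(a)$. The only difficulty is that the spinor is multiplied by $e^{f(a)}$, and $f(a)$ is a priori only in $L^2_2$. Now the Dirac equation alone makes the spinor better than $L^4$ near $Y$, with smooth dependence on the data, and this holds for any $L^4$ connection, even one that jumps across $Y$. The curvature equation then puts $f(a)$ in the Banach algebra $L^3_2$. The argument reads the same before and after cutting, so it handles $F$ and $F^{-1}$ together.

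The second concerns transversality. The potential in the linearized equations is itself a solution, so it grows like $o(1/t)$ at distance $t$ from the boundary. Hardy's inequality absorbs such a potential into the classical $L^2$ Carleman estimate.

\paragraph{Earlier work.}
The theorems, and the formalism of splittings and twistings, are Suwara's \cite{Suw}. The double Coulomb slice comes from \cite{Lip,Kha}, and twistings appear in \cite{KLS}. Our duality arguments for surjectivity and density follow the outline of \cite{Lip,Suw}, and the block decomposition of the boundary operator is Khandhawit's \cite{Kha}. Matching normal components by a gauge transformation is a standard step in gluing; see \cite{KM,Man,Lip}. Absorbing a small $L^4$ potential and rescaling are familiar from Uhlenbeck's regularity theory; see \cite[Section 4.4]{DK}. Our Carleman weight and continuation argument are those of \cite[Chapter 8]{BW} and \cite{BMW}, where the potentials are locally bounded, and Hardy's inequality is a well-known companion of such estimates. What we add is the use of these tools in the two observations above.

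\paragraph{Organization.}
Section~\ref{sec:analysis} contains the analysis, and Section~\ref{sec:moduli} the definitions. Sections~\ref{sec:properties} and~\ref{sec:gluing} prove the two theorems. The appendix states the classical linear results that we quote. No result of \cite{Suw} is assumed.

\paragraph{Notations.}
We write $L^p_k$ for Sobolev spaces, $\|\cdot\|_p$ for the $L^p$ norm, and $\mathring Z$ for the interior of $Z$. Connection forms and infinitesimal gauge transformations are imaginary-valued.

A map on a subset of a Banach space is \emph{smooth} if, near each point, it is the restriction of a smooth map on an open set. On submanifolds this is the usual notion. If the source or target lies in a closed subspace of a Hilbert space, either space can serve as the ambient one, since we may compose with the orthogonal projection.

\section{Analytical preparation}\label{sec:analysis}

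Throughout this section $Z$ is a compact domain in a Riemannian $4$-manifold, and $D$ is a first-order elliptic operator with smooth coefficients on that manifold. A \emph{potential} is a measurable bundle map. We fix a parametrix $P$ with smoothing remainder $K$, as in Theorem~\ref{thm:parametrix}.

\subsection{Potentials in $L^4$}

\begin{lemma}[absorbing a small potential]\label{lem:absorb}
There is $\varepsilon_0>0$ with the following property. Let $p\in\{2,3\}$ and $\|V\|_4<\varepsilon_0$. Suppose that $w\in L^2$ has compact support in $\mathring Z$ and that $(D+V)w=g\in L^p$. Then $w\in L^p_1$ and
\[
w=(1+PV)^{-1}(Pg+Kw).
\]
The right side is a smooth $L^p_1$-valued function of $(V,g,w)\in L^4\times L^p\times L^2$ for $\|V\|_4<\varepsilon_0$. Its norm is at most $C(\|g\|_p+\|w\|_2)$.
\end{lemma}

\begin{proof}
By the H\"older and Sobolev inequalities, both compositions
\[
L^2\xrightarrow{V}L^{4/3}\xrightarrow{P}L^{4/3}_1\subset L^2,
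\qquad
L^p_1\subset L^{4p/(4-p)}\xrightarrow{V}L^p\xrightarrow{P}L^p_1
\]
have norm at most $C\|V\|_4$. For small $\varepsilon_0$ these norms are at most $1/2$, so the same Neumann series inverts $1+PV$ on $L^2$ and on $L^p_1$. The identity $w=PDw+Kw$ reads $(1+PV)w=Pg+Kw$, and the right side lies in $L^p_1$. Smoothness holds because inversion of operators is smooth.
\end{proof}

Any $V\in L^4$ is small on small balls. If $(D+V)u=g$ and $\chi$ is a smooth function supported in a ball $B$, then
\begin{equation}\label{eq:localize}
(D+1_BV)(\chi u)=\chi g+[D,\chi]u,\qquad |[D,\chi]u|\le C|d\chi|\,|u|.
\end{equation}

\begin{corollary}[interior regularity]\label{cor:interior}
\leavevmode
\begin{enumerate}
\item[(a)] If $V\in L^4$, $u\in L^2$ and $(D+V)u=0$ on an open set $U\subset\mathring Z$, then $u\in L^2_{1,loc}(U)$.
\item[(b)] For $\chi\in C^\infty_c(\mathring Z)$, the map $(V,u)\mapsto\chi u$ is smooth from
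$\{(V,u)\in L^4\times L^4 : (D+V)u=0\}$ to $L^3_1$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), apply Lemma~\ref{lem:absorb} with $p=2$ to \eqref{eq:localize}. For (b), fix a point $(V_*,u_*)$. Write $\chi=\sum\chi_j$ as a finite sum, with $\chi_j$ supported in a ball $B_j$ such that $\|1_{B_j}V_*\|_4<\varepsilon_0$. These inequalities persist for $V$ near $V_*$. Lemma~\ref{lem:absorb} with $p=3$ expresses $\chi_ju$ as a smooth function of $(1_{B_j}V,[D,\chi_j]u,\chi_ju)$, and this triple is bounded and linear in $(V,u)$.
\end{proof}

\begin{lemma}[growth at the boundary]\label{lem:growth}
Suppose that $u\in L^4(Z)$ and $(D+V)u=g$, where $g$ is bounded and $|V|\le C|u|$. Then $u$ is continuous in $\mathring Z$, and $\dist(x,\partial Z)\,|u(x)|\to0$ as $x\to\partial Z$.
\end{lemma}

\begin{proof}
Let $B_r\subset\mathring Z$ be a small ball about $x$, and put $\eta=r+\|u\|_{L^4(B_r)}$. As $r\to0$ we have $\eta\to0$ uniformly in $x$. So we may assume that $\eta\le1$ and $\|V\|_{L^4(B_r)}<\varepsilon_0$. The constants below do not depend on $x$ or $r$.

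Take $\chi$ supported in $B_r$, equal to $1$ on $B_{r/2}$, with $|d\chi|\le C/r$. By H\"older's inequality, the right side of \eqref{eq:localize} has $L^3$ norm at most $C\eta r^{-2/3}$. Lemma~\ref{lem:absorb} and the embedding $L^3_1\subset L^{12}$ give
\[
\|u\|_{L^{12}(B_{r/2})}\le C\eta r^{-2/3}.
\]
Next take a similar cutoff $\chi_1$, supported in $B_{r/2}$ and equal to $1$ near $x$. Then
\[
\|D(\chi_1u)\|_6\le C\bigl(r^{2/3}+\|u\|^2_{L^{12}(B_{r/2})}+r^{-2/3}\|u\|_{L^{12}(B_{r/2})}\bigr)\le C\eta r^{-4/3}.
\]
The parametrix gives the same bound for $\chi_1u$ in $L^6_1\subset C^{0,1/3}$. Since $\chi_1u$ vanishes on $\partial B_r$, it follows that $|u(x)|\le C\eta/r$. For $x$ near the boundary, take $r=\frac12\dist(x,\partial Z)$.
\end{proof}

\subsection{Unique continuation from the boundary}

Write $[D,\chi]=\sigma(d\chi)$. We say that $D$ has \emph{Dirac type} if $\sigma(\xi)$ is an isometric isomorphism for every unit covector $\xi$. The formal adjoint of such an operator also has Dirac type.

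\begin{proposition}[unique continuation]\label{prop:ucp}
Let $D$ have Dirac type, let $Z$ be connected, and let $\Sigma$ be a component of $\partial Z$. Suppose that $v\in L^2_{1,loc}(\mathring Z\cup\Sigma)$ satisfies
\[
v|_\Sigma=0,\qquad |Dv|\le m|v|,
\]
where $m$ is locally bounded in $\mathring Z$ and $\dist(x,\Sigma)\,m(x)\to0$ as $x\to\Sigma$. Then $v=0$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We show that $v$ vanishes near $\Sigma$. Let $t$ be the distance to $\Sigma$. On a collar $[0,t_0]\times\Sigma$, trivialize the bundles isometrically in the $t$ direction and use the product measure. For $\xi\perp dt$, the map $\sigma(dt)^{-1}\sigma(\xi)$ is skew-symmetric. Hence, up to a bounded potential,
\[
\sigma(dt)^{-1}D=\partial_t+L_t,
\]
where $L_t$ is a smooth family of symmetric first-order elliptic operators on $\Sigma$. By ellipticity, $\|\dot L_tw\|\le C_0(\|L_tw\|+\|w\|)$ in $L^2(\Sigma)$. Shrink $t_0$ so that $C_0t_0\le1/2$ and
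\begin{equation}\label{eq:small}
|(\partial_t+L_t)v|\le|v|/(4t)\qquad\text{for }0<t\le t_0.
\end{equation}

Put $\varphi=\lambda(t_0-t)^2/2$ and $M=L_t+\lambda(t_0-t)$. Let $u$ be smooth and compactly supported in the open collar, and put $w=e^\varphi u$. Then $e^\varphi(\partial_t+L_t)u=\dot w+Mw$. Integration by parts in $t$ gives, in $L^2$ of the collar,
\[
\|\dot w+Mw\|^2=\|\dot w\|^2+\|Mw\|^2+\lambda\|w\|^2-\langle\dot L_tw,w\rangle.
\]
For $\lambda\ge2(C_0^2+C_0)$ we have
\[
|\langle\dot L_tw,w\rangle|\le C_0\bigl(\|Mw\|+(\lambda t_0+1)\|w\|\bigr)\|w\|\le\|Mw\|^2+\lambda\|w\|^2.
\]
Thus $\|\dot w\|\le\|\dot w+Mw\|$. Hardy's inequality $\|w/t\|\le2\|\dot w\|$ now yields
\begin{equation}\label{eq:carleman}
\|e^\varphi u/t\|\le2\|e^\varphi(\partial_t+L_t)u\|.
\end{equation}
By density, \eqref{eq:carleman} holds for every $u\in L^2_1$ with zero trace at both ends, and its left side is then finite.

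Take $u=\chi(t)v$, where $\chi=1$ on $[0,t_0/2]$ and $\chi=0$ near $t_0$. By \eqref{eq:small} and \eqref{eq:carleman},
\[
\|e^\varphi\chi v/t\|\le\tfrac12\|e^\varphi\chi v/t\|+2\|e^\varphi\dot\chi v\|.
\]
Consequently $\|v\|_{L^2(t<t_0/3)}\le Ce^{\varphi(t_0/2)-\varphi(t_0/3)}$, with $C$ independent of $\lambda$. The right side tends to $0$ as $\lambda\to\infty$.

\textbf{Step 2.} Let $U\neq\varnothing$ be the largest open subset of $\mathring Z$ on which $v$ vanishes. If $U\neq\mathring Z$, there is a small geodesic ball in $U$ whose boundary sphere lies in $\mathring Z$ and contains a point outside $U$. The function $m$ is bounded near this sphere, so Step 1 applies to its outer collar. Then $v$ vanishes on a larger concentric ball, a contradiction.
\end{proof}

\section{Moduli spaces and gauge slices}\label{sec:moduli}

This section recalls the definitions of \cite{Suw} and proves the two elementary facts about them that we need.

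\subsection{Configurations}

Fix a smooth spin$^c$ connection $A_0$ on $X$. A \emph{configuration} is an $L^2_1$ pair $\gamma=(a,\Phi)$, consisting of a $1$-form and a section of $S^+$; its connection is $A_0+a$. Put $\Dirac=\Dirac^+_{A_0}$, $\omega_0=\frac12F^+_{A_0^t}$ and $q(\Phi)=\rho^{-1}(\Phi\Phi^*)_0$. The Seiberg--Witten map is
\[
\SW(a,\Phi)=\bigl(d^+a+\omega_0-q(\Phi),\ \Dirac\Phi+\rho(a)\Phi\bigr).
\]
It is a smooth map to $L^2$ because $L^2_1\subset L^4$. A map $u\colon X\to S^1$ acts by $u(a,\Phi)=(a-\delta u,u\Phi)$, where $\delta u=u^{-1}du$, and this preserves the equation $\SW=0$.

The \emph{Coulomb slice} $\cC_{cC}(\partial X)$ is the space of $L^2_{1/2}$ pairs $(b,\psi)$ on $\partial X$, consisting of a coclosed $1$-form and a spinor. Fix a smooth spin$^c$ connection $B_0$ on $\partial X$, and put $L=(\star d)\oplus\Dirac_{B_0}$. We let $H^+$ and $H^-$ be the positive and nonpositive spectral subspaces of $L$ in $\cC_{cC}(\partial X)$.

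\subsection{The split Coulomb slice}

Let $\iota$ be the inclusion of $\partial X$. Define
\begin{align*}
\Omega_{CC}&=\{a\in L^2_1: d^*a=0,\ d^*\iota^*a=0\},\\
\cH^1_D&=\{a\in L^2_1: da=0,\ d^*a=0,\ \iota^*a=0\},\\
\cH(X)&=\{f: \Delta f=0,\ f|_{\partial X}\text{ is locally constant}\}.
\end{align*}
By Hodge theory, the last two spaces are finite-dimensional and consist of smooth elements. Let $\pi$ be the $L^2$-orthogonal projection to $\cH^1_D$. Put $\Gamma=H^1(X;2\pi i\Z)$, a lattice in $H^1(X;i\R)$.

\begin{definition}[splittings and moduli spaces]
A \emph{gauge splitting} is a homomorphism $s\colon\Gamma\to C^\infty(X;S^1)$ such that $\delta s(h)$ lies in $\cH^1_D$ and represents $h$. Let $s^H\colon H^1(X;i\R)\to\cH^1_D$ be the linear extension of $\delta s$. Set
\begin{gather*}
\Omega_s=\{a\in\Omega_{CC}:\pi a\in\im s^H\},\qquad \cC_s=\Omega_s\oplus L^2_1(X;S^+),\\
\tM_s=\cC_s\cap\SW^{-1}(0),\qquad \cM_s(X)=\tM_s/s(\Gamma).
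\end{gather*}
\end{definition}

The group $s(\Gamma)$ acts smoothly on $\cC_s$ and translates $a$ by a lattice. The action is therefore free and properly discontinuous. It commutes with the action of the constants $S^1$.

\begin{lemma}[gauge fixing]\label{lem:fix}
For every $1$-form $a\in L^2_1$ there is $f\in L^2_2$, unique up to a constant, with $a-df\in\Omega_s$. The map $a\mapsto df$ is bounded and linear, and $f$ is smooth if $a$ is. The form $\iota^*(a-df)$ is the coclosed part of $\iota^*a$. In particular, $f$ is constant on each boundary component on which $\iota^*a$ is coclosed.
\end{lemma}

\begin{proof}
Solve $\Delta f=d^*a$ with $f|_{\partial X}=Gd^*\iota^*a$, where $G$ is the Green operator of $\partial X$. (For closed $X$, use the Hodge decomposition.) Then $a-df\in\Omega_{CC}$, and the functions with this property form a coset of $\cH(X)$. The kernel of $\cH^1_D\to H^1(X;i\R)$ is $d\cH(X)$, so $\cH^1_D=\im s^H\oplus d\cH(X)$. Hence the condition on $\pi(a-df)$ determines $df$. The remaining assertions follow from this construction.
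\end{proof}

\subsection{Removing the twisting}

Write $R(a,\Phi)=(\iota^*a,\Phi|_{\partial X})$. A splitting is \emph{integral} if every $s(h)$ equals $1$ on $\partial X$. In that case $R$ descends to $\cM_s(X)$.

For a general $s$, a \emph{gauge twisting} is a continuous homomorphism $\tau\colon H^1(X;i\R)\to(S^1)^{\pi_0(\partial X)}$ with $\tau(h)=s(h)|_{\partial X}$ for $h\in\Gamma$. The \emph{twisted restriction map} is
\[
R_\tau(a,\Phi)=\bigl(\iota^*a,\ \tau([\pi a])\,\Phi|_{\partial X}\bigr).
\]
Let $\tilde\tau\colon H^1(X;i\R)\to\cH(X)$ be the linear map with $e^{\tilde\tau}|_{\partial X}=\tau$; if $X$ is closed, take $\tilde\tau=0$. The \emph{associated integral splitting} is $s_\Z(h)=e^{-\tilde\tau(h)}s(h)$.

\begin{lemma}[untwisting]\label{lem:untwist}
The map $\gamma\mapsto e^{\tilde\tau([\pi a])}\gamma$ is a $\Gamma\times S^1$-equivariant diffeomorphism $\cC_s\to\cC_{s_\Z}$. It preserves solutions, and its composition with $R$ is $R_\tau$.
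\end{lemma}

\begin{proof}
Put $x=[\pi a]$. The map replaces $\pi a=s^H(x)$ by $s^H(x)-d\tilde\tau(x)=s_\Z^H(x)$, and leaves $x$ unchanged. So it lands in $\cC_{s_\Z}$, and $-\tilde\tau$ gives its inverse. Both maps are smooth because $\cH(X)$ is a finite-dimensional space of smooth functions. The action of $s(h)$ replaces $x$ by $x-h$, which gives equivariance. The last assertion follows from the definitions.
\end{proof}

From now on we therefore assume that all splittings are integral and all twistings are trivial.

\section{Regularity and semi-infinite-dimensionality}\label{sec:properties}

Fix $\gamma=(a,\Phi)\in\tM_s$. The differential of $\SW$ at $\gamma$ is $\cD=\hat D+W$, where
\[
\hat D(b,\phi)=(d^+b,\Dirac\phi),\qquad
W(b,\phi)=\bigl(-\rho^{-1}(\phi\Phi^*+\Phi\phi^*)_0,\ \rho(b)\Phi+\rho(a)\phi\bigr).
\]
Since $|W|\le C|\gamma|\in L^4$, the operator $W\colon L^2_1\to L^2$ is compact. The operator $\tilde D=(d^*,\hat D)$ has Dirac type once the inner product on self-dual forms is doubled. We also regard $W$ as a potential for $\tilde D$, with zero first component.

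\subsection{Surjectivity and density}

For a smooth imaginary function $f$, the equation $(\Dirac+\rho(a))\Phi=0$ gives
\begin{equation}\label{eq:gauge}
\cD(b-df,\phi+f\Phi)=\cD(b,\phi).
\end{equation}
We use this only for smooth $f$, since $f\Phi$ need not lie in $L^2_1$ when $f\in L^2_2$.

\begin{lemma}[range on the slice]\label{lem:range}
The subspaces $\hat D(\cC_s)$ and $\cD(\cC_s)$ of $L^2$ are closed and have finite codimension. Moreover, $\cD(\cC_s)=\cD(L^2_1)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:parametrix}, $\tilde D(L^2_1)$ has finite codimension, and hence so does $\hat D(L^2_1)$. The latter equals $\hat D(\cC_s)$, by Lemma~\ref{lem:fix} and $d^+df=0$. A range of finite codimension is closed, and the property survives compact perturbation. This proves the first claim. By Lemma~\ref{lem:fix} and \eqref{eq:gauge}, the closed space $\cD(\cC_s)$ contains $\cD w$ for every smooth $w$. Such $w$ are dense in $L^2_1$.
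\end{proof}

\begin{lemma}[vanishing]\label{lem:vanish}
Let $\Sigma$ be a component of $\partial X$. Suppose that $v\in L^2$ is orthogonal to $\cD w$ for all smooth $w$ with compact support in $\mathring X\cup\Sigma$. Then $v=0$.
\end{lemma}

\begin{proof}
Attach an outer collar to $X$ and extend $\tilde D$ over it. Extend $W$ and $\tilde v=(0,v)$ by zero. The hypothesis says that $(\tilde D^*+W^*)\tilde v=0$ weakly on a neighborhood of $\mathring X\cup\Sigma$. By Corollary~\ref{cor:interior}(a), $\tilde v$ is locally $L^2_1$ there. It vanishes outside $X$, so its trace on $\Sigma$ is zero. Also $|\tilde D^*\tilde v|\le C|\gamma|\,|\tilde v|$.

The equations for $\gamma$ read $(\tilde D+\frac12W)\gamma=(0,-\omega_0,0)$. Lemma~\ref{lem:growth} therefore shows that $m=C|\gamma|$ satisfies the hypotheses of Proposition~\ref{prop:ucp}. Hence $\tilde v=0$.
\end{proof}

\begin{proposition}[surjectivity and density]\label{prop:onto}
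If $\partial X\neq\varnothing$, then $\cD\colon\cC_s\to L^2$ is onto. If $b_0(\partial X)>1$ and $Y_0$ is a boundary component, then $R_{Y_0}(\cC_s\cap\ker\cD)$ is dense in $\cC_{cC}(Y_0)$.
\end{proposition}

\begin{proof}
The first claim follows from Lemmas~\ref{lem:range} and~\ref{lem:vanish}.

For the second, let $\mu$ be a bounded functional on $\cC_{cC}(Y_0)$ that vanishes on $R_{Y_0}(\cC_s\cap\ker\cD)$. Since $\cD$ is onto, there is $v\in L^2$ such that
\begin{equation}\label{eq:dual}
\mu(R_{Y_0}w)=\langle\cD w,v\rangle
\end{equation}
for all $w\in\cC_s$. Now let $w=(b,\phi)$ be any smooth pair such that $b$ restricts to a coclosed form on $Y_0$. The function $f$ that Lemma~\ref{lem:fix} assigns to $b$ is constant on $Y_0$, and we normalize it to vanish there. Replacing $w$ by $(b-df,\phi+f\Phi)\in\cC_s$ changes neither side of \eqref{eq:dual}. So \eqref{eq:dual} holds for $w$.

Take $w$ vanishing near $Y_0$ and apply Lemma~\ref{lem:vanish} to another boundary component. This gives $v=0$. Then \eqref{eq:dual} shows that $\mu$ vanishes on all smooth elements of $\cC_{cC}(Y_0)$, so $\mu=0$.
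\end{proof}

\subsection{The polarization}

\begin{proposition}[semi-infinite-dimensionality]\label{prop:polar}
On $\cC_s\cap\ker\cD$, the map $\Pi^-R$ is Fredholm and $\Pi^+R$ is compact.
\end{proposition}

\begin{proof}
We first prove the same statement on $N_s=\cC_s\cap\ker\hat D$, which is a closed subspace of $N=\ker\tilde D$. Write a boundary value as $(b,\psi,c)$, where $b$ and $c$ are the tangential and normal parts of the $1$-form. The boundary operator of $\tilde D$ is
\[
(b,\psi,c)\longmapsto(\star db-dc,\ \Dirac_{B_0}\psi,\ -d^*b);
\]
see \cite[Section 3]{Kha}. It splits as $L\oplus L_1$, where $L_1(b,c)=(-dc,-d^*b)$ acts on pairs with $b$ exact. Let $(R_0,R_1)$ be the corresponding components of the trace, and let $\Pi_1^\pm$ be the spectral projections of $L_1$. By Theorem~\ref{thm:aps}, the map $(\Pi^-R_0,\Pi_1^-R_1)$ is Fredholm on $N$, while $\Pi^+R_0$ and $\Pi^+_1R_1$ are compact on $N$.

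On $N_s$ we have $R_0=R$, and $R_1$ takes values of the form $(0,c)$. The involution $J(b,c)=(-b,c)$ fixes these values and anticommutes with $L_1$. So on $N_s$ the map $\Pi_1^-R_1$ equals $J\Pi_1^+R_1$ up to finite rank, and is compact. Thus $\Pi^-R$ has finite-dimensional kernel on $N_s$. For $(b,\phi)\in N$, Lemma~\ref{lem:fix} gives an element $(b-df,\phi)\in N_s$ with the same image under $R_0$. Hence $\Pi^-R(N_s)=\Pi^-R_0(N)$ has finite codimension. This proves the statement on $N_s$.

Together with Lemma~\ref{lem:range}, it shows that $(\hat D,\Pi^-R)$ is Fredholm on $\cC_s$. So is its compact perturbation $(\cD,\Pi^-R)$, and therefore $\Pi^-R$ is Fredholm on $\cC_s\cap\ker\cD$. Finally, since $\hat D(\cC_s)$ is closed, there is a bounded $Q\colon L^2\to\cC_s$ such that $1-Q\hat D$ projects $\cC_s$ onto $N_s$. For $w\in\cC_s\cap\ker\cD$ we have $w=(1-Q\hat D)w-QWw$. After applying $\Pi^+R$, both terms are compact operators of $w$.
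\end{proof}

\begin{proof}[Proof of the Semi-infinite-dimensionality Theorem]
By Proposition~\ref{prop:onto} and the implicit function theorem, $\tM_s$ is a Hilbert submanifold of $\cC_s$ with tangent space $\cC_s\cap\ker\cD$. Its quotient $\cM_s(X)$ is then a Hilbert manifold. The map $R$ is linear, so the remaining claims are Propositions~\ref{prop:onto} and~\ref{prop:polar}.
\end{proof}

For closed $X$, the surjectivity hypothesis and Lemma~\ref{lem:range} likewise make $\cM_s(X)$ a manifold.

\section{Gluing}\label{sec:gluing}

Let $X=X_1\cup_YX_2$, with the metric, spin$^c$ structure and reference connection of $X$ restricted to the pieces. Put
\[
\Omega'=\{(a_1,a_2)\in\Omega_{s_1}\times\Omega_{s_2}:\iota_Y^*a_1=\iota_Y^*a_2\}.
\]
We regard an element of $\Omega'$ as an $L^4$ form on $X$ whose normal component may jump across $Y$. Two $L^2_1$ spinors with the same trace on $Y$ are the same thing as one $L^2_1$ spinor on $X$. Hence the fiber product $\tM'=\tM_{s_1}\times_Y\tM_{s_2}$ is the set of pairs in $\Omega'\oplus L^2_1(X;S^+)$ that solve the equations on each piece.

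Since $Y$ is connected and $b_1(Y)=0$, the Mayer--Vietoris sequence identifies $\Gamma$ with the sum of the lattices of $X_1$ and $X_2$. For $h\in\Gamma$, let $s'(h)\colon X\to S^1$ be the map equal to $s_i(h|_{X_i})$ on $X_i$. It is continuous because both pieces equal $1$ on $Y$. We have
\[
\cM_{s_1}(X_1)\times_Y\cM_{s_2}(X_2)=\tM'/s'(\Gamma).
\]
The maps $s(h)$ and $s'(h)$ represent the same class. So $s(h)=e^{g_h}s'(h)$ for a continuous function $g_h$ that is smooth on each piece.

\begin{definition}[compatibility]\label{def:compatible}
The integral splittings $s$ and $(s_1,s_2)$ are \emph{compatible} if each $g_h$ can be chosen to vanish on $\partial X$. Equivalently, $s(h)$ and $s'(h)$ are homotopic relative to $\partial X$.
\end{definition}

In \cite[Section 5.2]{Suw}, compatibility requires $\delta s(h)-\delta s'(h)$ to be the differential of a particular continuous, piecewise harmonic function that vanishes on $\partial X$. That condition implies ours.

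\subsection{The change of gauge}

\begin{lemma}[gluing the slices]\label{lem:linear}
There is a bounded linear map $f=(f_1,f_2)\colon\Omega_s\to L^2_2(X_1)\times L^2_2(X_2)$, with $f_1(a)=f_2(a)$ on $Y$, that has the following properties.
\begin{enumerate}
\item[(i)] The map $Ta=a-df(a)$ is an isomorphism $\Omega_s\to\Omega'$.
\item[(ii)] The function $f_i(a)$ is harmonic, is locally constant on $\partial X_i\setminus Y$, and differs from $Gd^*\iota_Y^*a$ by a constant on $Y$.
\item[(iii)] For $h\in\Gamma$ we have $s(h)=e^{f(\delta s(h))}s'(h)$.
\end{enumerate}
If the splittings are compatible, we can also arrange that every $f(\delta s(h))$ vanishes on $\partial X$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:fix} to $a|_{X_i}$, and normalize by $\int_Yf_i(a)=0$. Then $f_1(a)=f_2(a)=Gd^*\iota_Y^*a$ on $Y$. So $Ta\in\Omega'$, and (ii) holds.

If $Ta=0$, then $f(a)$ is an $L^2_1$ function on $X$ with differential $a\in L^2_1$. So $f(a)\in L^2_2(X)$, and $a=0$ by uniqueness in Lemma~\ref{lem:fix}.

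Given $(a_1,a_2)\in\Omega'$, choose $g\in L^2_2(X_1)$ that vanishes on $Y$ and whose normal derivative there is the normal component of $a_2-a_1$. Then $a_1+dg$ and $a_2$ have the same full trace on $Y$, so they define an $L^2_1$ form on $X$. Move this form into $\Omega_s$ by Lemma~\ref{lem:fix}, and call the result $a$. On $X_i$ it differs from $a_i$ by the differential of an $L^2_2$ function, so $Ta=(a_1,a_2)$. The open mapping theorem now gives (i).

To obtain (iii), we change the normalization. Choose a basis $h_j$ of $\Gamma$. Put $\alpha_j=\delta s(h_j)$ and $g_j=g_{h_j}$, taking $g_j|_{\partial X}=0$ in the compatible case. Since $\alpha_j-dg_j=\delta s'(h_j)\in\Omega'$, the function $f(\alpha_j)-g_j$ is constant on each piece. Its two values agree along $Y$, so it is a single constant $c_j$. The $\alpha_j$ are linearly independent, so there is a bounded linear map $c\colon\Omega_s\to i\R$ with $c(\alpha_j)=c_j$. Replace $f$ by $f-c$. This preserves (i) and (ii) and gives $f(\alpha_j)=g_j$. The remaining claims follow by additivity.
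\end{proof}

The next proposition is the analytic core of the gluing theorem. It allows different connections in the two equations.

\begin{proposition}[smoothness of the change of gauge]\label{prop:smooth}
Let $\mathcal S$ be the set of triples $(a,\alpha,\Psi)\in\Omega_s\times L^4\times L^2_1(X;S^+)$, with $\alpha$ a $1$-form, such that
\[
d^+a+\omega_0=q(\Psi),\qquad\Dirac\Psi+\rho(\alpha)\Psi=0.
\]
Then $(a,\alpha,\Psi)\mapsto f(a)$ is a smooth map $\mathcal S\to L^3_2(X_1)\times L^3_2(X_2)$.
\end{proposition}

\begin{proof}
Take $\chi\in C^\infty_c(\mathring X)$ equal to $1$ near $Y$. By Corollary~\ref{cor:interior}(b), $\chi\Psi$ is a smooth function on $\mathcal S$ with values in $L^3_1\subset L^6$. Hence, for the elliptic operator $D=(d^*,d^+)$, the expression
\[
D(\chi^2a)=\bigl(0,\ q(\chi\Psi)-\chi^2\omega_0\bigr)+[D,\chi^2]a
\]
is a smooth function with values in $L^3$. By Lemma~\ref{lem:absorb} with $V=0$, the form $\chi^2a$ is a smooth function with values in $L^3_1$.

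For a $1$-form $b$ on $X$, let $E_ib$ be the harmonic function on $X_i$ equal to $Gd^*\iota_Y^*b$ on $Y$ and to $0$ on the rest of $\partial X_i$. By Theorem~\ref{thm:dirichlet}, $E_i\colon L^p_1\to L^p_2$ is bounded for $p=2,3$. So $E_i(\chi^2a)$ is a smooth function with values in $L^3_2$. By Lemma~\ref{lem:linear}(ii), the difference $f_i(a)-E_i(\chi^2a)$ is a bounded linear map from $\Omega_s$ to the finite-dimensional space $\cH(X_i)\subset L^3_2$.
\end{proof}

\subsection{The diffeomorphism}

\begin{proof}[Proof of the Gluing Theorem]
\textbf{Step 1.} For $(a,\Phi)\in\tM_s$ and $(a',\Psi)\in\tM'$, define
\[
\tilde F(a,\Phi)=\bigl(Ta,\ e^{f(a)}\Phi\bigr),\qquad
\tilde F'(a',\Psi)=\bigl(T^{-1}a',\ e^{-f(T^{-1}a')}\Psi\bigr).
\]
On each piece, $d^+T^{-1}a'=d^+a'$. So the bounded linear maps
\[
(a,\Phi)\mapsto(a,a,\Phi),\qquad(a',\Psi)\mapsto(T^{-1}a',a',\Psi)
\]
send $\tM_s$ and $\tM'$ into $\mathcal S$. By Proposition~\ref{prop:smooth}, both exponents are smooth functions with values in $L^3_2$ on each piece. Since $L^3_2$ is a Banach algebra acting continuously on $L^2_1$, both $\tilde F$ and $\tilde F'$ are smooth.

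The exponents are continuous across $Y$, so the new spinors again have matching traces. On each piece the two maps are gauge transformations, so they preserve the equations. Thus $\tilde F\colon\tM_s\to\tM'$ and $\tilde F'\colon\tM'\to\tM_s$, and the formulas show that they are mutually inverse.

It follows that $\tilde F$ is a homeomorphism onto $\tM'$. Differentiating $\tilde F'\circ\tilde F=\mathrm{id}$, with a local smooth extension of $\tilde F'$, shows that $D\tilde F$ is injective with closed range. So $\tilde F$ embeds $\tM_s$ in the Hilbert manifold $\tM_{s_1}\times\tM_{s_2}$, with image $\tM'$.

\textbf{Step 2.} The map $\tilde F$ commutes with $S^1$ because $f$ depends only on $a$. By linearity of $f$ and Lemma~\ref{lem:linear}(iii),
\[
\tilde F(s(h)\gamma)=e^{f(a)-f(\delta s(h))}s(h)\gamma=s'(h)\tilde F(\gamma).
\]
So $\tilde F$ descends to the required diffeomorphism $F$.

\textbf{Step 3.} Put $\theta(a)=f(a)|_{\partial X}$. By Lemma~\ref{lem:linear}(ii), this is a bounded linear map $\Omega_s\to H^0(\partial X;i\R)$, and the restriction of $\tilde F(\gamma)$ to $\partial X$ is $e^{\theta(a)}R\gamma$. By compatibility, $\theta(\delta s(h))=0$ for all $h$. So $\theta$ descends to a smooth $S^1$-invariant map on $\cM_s(X)$, and $e^{t\theta}R$, for $0\le t\le1$, is the required homotopy.
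\end{proof}

\begin{remark}
Compatibility enters only in Step 3, so the diffeomorphism $F$ exists for all choices of splittings and twistings. Section~\ref{sec:properties} is used only to know that the moduli spaces are manifolds. Without it, Steps 1 and 2 still give mutually inverse smooth maps between the solution sets, also when $X$ is closed and the equations are not transverse.
\end{remark}

\appendix
\section{Appendix}

We list the classical results used above. The differential operators in them are linear and have smooth coefficients. For Theorems~\ref{thm:sobolev}--\ref{thm:dirichlet}, see \cite[Chapter 13]{Tay} and \cite{ADN}.

\begin{theorem}[Sobolev spaces]\label{thm:sobolev}
On a compact $4$-manifold $Z$, the following hold.
\begin{enumerate}
\item[(a)] $L^p_1\subset L^{4p/(4-p)}$ for $1<p<4$, and $L^6_1\subset C^{0,1/3}$.
\item[(b)] $L^3_2\subset C^0$ is a Banach algebra, and multiplication $L^3_2\times L^2_1\to L^2_1$ is bounded.
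\item[(c)] Multiplication by a fixed $L^4$ function is compact from $L^2_1$ to $L^2$.
\item[(d)] The map $g\mapsto(g,\partial_\nu g)|_{\partial Z}$ sends $L^2_2$ onto $L^2_{3/2}\oplus L^2_{1/2}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[parametrix]\label{thm:parametrix}
Let $D$ be a first-order elliptic operator on a manifold containing the compact domain $Z$. There are an operator $P$, bounded $L^p(Z)\to L^p_1(Z)$ for all $1<p<\infty$, and continuous operators $K,K'\colon L^2(Z)\to C^\infty(Z)$, with two properties. First, $DP=1-K'$ on $L^2(Z)$. Second, $w=PDw+Kw$ whenever $w\in L^2$ has compact support in $\mathring Z$ and $Dw\in L^p$ for some $p>1$.
\end{theorem}

\begin{theorem}[Dirichlet problem]\label{thm:dirichlet}
Let $Z$ be compact and connected with nonempty boundary, and let $1<p<\infty$. Then $f\mapsto(\Delta f,f|_{\partial Z})$ is an isomorphism $L^p_2(Z)\to L^p(Z)\oplus W^{2-1/p,p}(\partial Z)$, and smooth data give smooth solutions. If $G$ is the Green operator of a boundary component $Y$, then $b\mapsto Gd^*\iota_Y^*b$ is bounded from $L^p_1(Z)$ to $W^{2-1/p,p}(Y)$.
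\end{theorem}

\begin{theorem}[Cauchy data]\label{thm:aps}
Let $D$ have Dirac type on a compact manifold $Z$. Suppose that along $\partial Z$ it equals $\sigma(\nu)(\partial_\nu+L)$ up to terms of order zero, where $\nu$ is the outward normal and $L$ is self-adjoint. Consider the trace map from $\ker D\subset L^2_1(Z)$ to $L^2_{1/2}(\partial Z)$. Its component in the nonpositive spectral subspace of $L$ is Fredholm, and its component in the positive spectral subspace is compact.
\end{theorem}

For product collars this is contained in \cite[Theorem 17.1.3]{KM}. In general, the trace has finite-dimensional kernel on $\ker D$, and its image is the range of the Calder\'on projection. That projection is pseudodifferential and has the same principal symbol as the nonpositive spectral projection \cite{See,BLZ}, so the two differ by a compact operator. Theorem~\ref{thm:aps} is used only in Proposition~\ref{prop:polar}, on which the Gluing Theorem does not depend.

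\begin{thebibliography}{99}

\bibitem{ADN} S.~Agmon, A.~Douglis and L.~Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions. I}, Comm. Pure Appl. Math. 12 (1959).

\bibitem{Ati} M.~Atiyah, \emph{New invariants of 3- and 4-dimensional manifolds}, Proc. Sympos. Pure Math. 48 (1988).

\bibitem{BLZ} B.~Boo{\ss}-Bavnbek, M.~Lesch and C.~Zhu, \emph{The Calder\'on projection: new definition and applications}, J. Geom. Phys. 59 (2009); arXiv:0803.4160.

\bibitem{BMW} B.~Boo{\ss}-Bavnbek, M.~Marcolli and B.-L.~Wang, \emph{Weak UCP and perturbed monopole equations}, Internat. J. Math. 13 (2002); arXiv:math/0203171.

\bibitem{BW} B.~Boo{\ss}-Bavnbek and K.~Wojciechowski, \emph{Elliptic Boundary Problems for Dirac Operators}, Birkh\"auser, 1993.

\bibitem{DK} S.~Donaldson and P.~Kronheimer, \emph{The Geometry of Four-Manifolds}, Oxford University Press, 1990.

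\bibitem{Kha} T.~Khandhawit, \emph{A new gauge slice for the relative Bauer--Furuta invariants}, Geom. Topol. 19 (2015); arXiv:1401.7590.

\bibitem{KLS} T.~Khandhawit, J.~Lin and H.~Sasahira, \emph{Unfolded Seiberg--Witten Floer spectra, II: Relative invariants and the gluing theorem}, arXiv:1809.09151.

\bibitem{KM} P.~Kronheimer and T.~Mrowka, \emph{Monopoles and Three-Manifolds}, Cambridge University Press, 2007.

\bibitem{Lip} M.~Lipyanskiy, \emph{A semi-infinite cycle construction of Floer homology}, Ph.D. thesis, MIT, 2008.

\bibitem{Man} C.~Manolescu, \emph{A gluing theorem for the relative Bauer--Furuta invariants}, J. Differential Geom. 76 (2007); arXiv:math/0311342.

\bibitem{See} R.~Seeley, \emph{Singular integrals and boundary value problems}, Amer. J. Math. 88 (1966).

\bibitem{SuwT} P.~Suwara, \emph{Semi-infinite homology of Floer spaces}, Ph.D. thesis, MIT, 2020.

\bibitem{Suw} P.~Suwara, \emph{Low-regularity Seiberg--Witten moduli spaces on manifolds with boundary}, arXiv:2107.03977.

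\bibitem{Tay} M.~Taylor, \emph{Partial Differential Equations III}, Springer, 1996.

\bibitem{Wol} T.~Wolff, \emph{A property of measures in $\R^N$ and an application to unique continuation}, Geom. Funct. Anal. 2 (1992).

\end{thebibliography}

\end{document}
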